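\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ts}{\widetilde{\sigma}}

\title{Singular loci of secant varieties of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an irreducible representation of a complex semisimple group $G$. Let $X=G/P$ be the closed orbit in $\PP(V)$. Let $\sigma$ be the union of the secant and tangent lines of $X$. We determine the singular locus of $\sigma$ for all $G$ and $V$. Earlier results cover Segre--Veronese varieties, cominuscule varieties and sufficiently positive embeddings.

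The secant lines through a point $p\in\sigma\setminus X$ fill a linear space which meets $X$ in a quadric. We prove that $\sigma$ is singular at $p$ exactly when this quadric has dimension $e\geq1$ and its conics have anticanonical degree at most $\dim X+e-2$. Apart from an explicit list of varieties, which we treat completely, the singular points outside $X$ are therefore those in the plane of a conic of $X$. They fall into irreducible components indexed by minimal degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple algebraic group over $\CC$. Let $V$ be the irreducible representation of $G$ with highest weight $\lambda$. Let $X=G/P$ be the closed orbit in the space $\PP(V)$ of lines in $V$, and let $n=\dim X$. Every rational homogeneous variety embedded by a complete linear system arises in this way. We always assume that $X\neq\PP(V)$.

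A \emph{secant line} is a line which contains a subscheme of $X$ of length two. Thus tangent lines count as secant lines. The union of all secant lines is the \emph{secant variety} $\sigma=\sigma(X)$. It is closed and irreducible. We write $\dim\sigma=2n+1-\delta$ and call $\delta=\delta(X)$ the secant defect.

The lines which join a point of $X$ to the other points of $X$ span $\PP(V)$. Hence $\sigma$ is singular along $X$ unless $\sigma=\PP(V)$. This leaves the following question.

\begin{question}\label{q:main}
Which points of $\sigma\setminus X$ are singular points of $\sigma$?
\end{question}

We answer Question~\ref{q:main} for all $G$ and $\lambda$. The first step is a description of the secant lines through an arbitrary point.

\begin{thm}[Corollary~\ref{cor:entry}]\label{thm:intro-entry}
Let $p\in\sigma\setminus X$. The union of the secant lines through $p$ is a linear space $\Pi_p$. The scheme $Q_p=\Pi_p\cap X$ is a quadric hypersurface in $\Pi_p$, possibly singular or non-reduced.
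\end{thm}

\begin{defn}\label{def:invariants}
We call $Q_p$ the \emph{entry locus} of $p$ and put $k(p)=\dim\Pi_p$. If $k(p)\geq2$, the planes through $p$ in $\Pi_p$ cut a connected family of conics on $X$. We denote their class by $d(p)\in H_2(X)$ and put
\[
c(p)=n+k(p)-1-(c_1(X),d(p))\,.
\]
If $k(p)=1$, i.e. if $p$ lies on a single secant line, we put $c(p)=0$.
\end{defn}

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro-main}
A point $p\in\sigma\setminus X$ is a smooth point of $\sigma$ if and only if $c(p)\leq1$.
\end{thm}

The criterion can be made explicit. The following varieties turn out to be the only ones for which a smooth point of $\sigma\setminus X$ lies on more than one secant line. We write $Q^b$ for a smooth quadric of dimension $b$ and $\nu_m$ for the $m$th Veronese embedding. Products carry the Segre embedding. All other varieties carry their minimal embedding.

\begin{defn}\label{def:special}
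We say that $X$ is \emph{special} if it belongs to one of the following families.
\begin{itemize}
\item[(I)] $\nu_2(\PP^a)$, $\PP^a\times\PP^b$, $\mathrm{Gr}(2,r)$ with $r\geq4$, $Q^b$ with $b\geq3$, $\mathsf{D}_5/P_5$, $\mathsf{E}_6/P_1$.
\item[(II)] $\mathrm{Fl}(1,r;r+1)$ with $r\geq2$, $\mathsf{C}_r/P_2$ with $r\geq3$, $\mathsf{F}_4/P_4$.
\item[(III)] The closed orbit in $\PP(\g)$, where $\g$ is simple and not of type $\mathsf{A}$ or $\mathsf{C}$.
\item[(IV)] $\nu_m(\PP^1)\times Y$, where $m\geq1$ and $Y$ belongs to (I), (II) or (III).
\item[(V)] $\nu_2(Q^b)$ and $\PP^a\times Q^b$ with $b\geq3$, $\mathrm{Fl}(1,2;4)$, $\mathrm{Sp}_4/B$.
\item[(VI)] $\mathsf{C}_3/P_3$, $\mathrm{Gr}(3,6)$, $\mathsf{D}_6/P_6$, $\mathsf{E}_7/P_7$.
\end{itemize}
\end{defn}

For an effective class $d\in H_2(X)$, let $\Gamma_d$ be the locus swept out by the stable rational curves of class $d$ through a fixed point, and let $\ell(d)=\dim\Gamma_d$. The class $d$ is a \emph{minimal degree} if $\Gamma_{d'}\neq\Gamma_d$ for all effective $d'<d$.

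\begin{thm}[Theorem~\ref{thm:components}, Corollary~\ref{cor:explicit}]\label{thm:intro-general}
Suppose that $X$ is not special. A point of $\sigma\setminus X$ is singular if and only if it lies in the plane of a conic contained in $X$. The irreducible components of $\mathrm{Sing}(\sigma)\setminus X$ are pairwise disjoint and correspond bijectively to the minimal degrees $d$ with $(\lambda,d)=2$. The component attached to $d$ has a dense $G$-orbit and has dimension
\[
n+2\ell(d)+1-(c_1(X),d)\,.
\]
\end{thm}

The answer for the special varieties is given in Corollary~\ref{cor:explicit}.

\begin{ex}
Let $G$ be simple of rank $r\geq3$, and let $X=G/B$ in its minimal embedding. The minimal degrees with $(\lambda,d)=2$ are the sums $d=\beta^\vee+\beta'^\vee$ of two distinct simple coroots. The length formula for generalized cascades \cite[Section~4]{Bar17} gives $\ell(d)=3$ if $\beta$ and $\beta'$ are adjacent, and $\ell(d)=2$ otherwise. Hence $\mathrm{Sing}(\sigma)$ has $\binom r2$ components. Of these, $r-1$ have dimension $n+3$ and the others have dimension $n+1$.
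\end{ex}

\begin{ex}
Let $X=\nu_2(Q^b)$. Every line of $Q^b$ becomes a conic in $X$, so there are points with $k(p)\geq2$. Nevertheless $\sigma\setminus X$ is smooth. This can be checked directly: $\sigma$ consists of the traceless symmetric matrices of rank at most two, and the trace hyperplane is transverse to the manifold of matrices of rank two.
\end{ex}

The proof uses the natural map from a $\PP^1$-bundle over the Hilbert square of $X$ onto $\sigma$. We show that its fibers over $\sigma\setminus X$ are reduced projective spaces, and that $c(p)$ is the degree of the conormal bundle of the fiber over $p$. If $c(p)\leq1$, smoothness follows from the theorem on formal functions. Conversely, a positive-dimensional fiber over a smooth point forces $\Gamma_{d(p)}$ to have codimension at most one. Kostant's cascade of orthogonal roots allows us to list the cases in which this happens.

\subsection*{History}

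If the embedding of $X$ is $3$-very ample, then $\sigma\setminus X$ is smooth for general reasons (cf. \cite{Ver01,Ull16}). The difficulty in Question~\ref{q:main} therefore comes from lines and conics, which are present in every minimal embedding. The question was answered for Veronese varieties by Kanev \cite{Kan99}, for Segre varieties by Micha{\l}ek, Oeding and Zwiernik \cite{MOZ15}, and for Segre--Veronese varieties by Khadam, Micha{\l}ek and Zwiernik \cite{KMZ20}. The last two papers use toric charts on $\sigma$.

Manivel and Micha{\l}ek \cite{MM15} studied the local structure of $\sigma$ for cominuscule $X$. Galgano and Staffolani \cite{GS} determined the singular locus, the identifiable points and the second Terracini locus for Grassmannians. Galgano \cite{Gal} extended this to all cominuscule varieties, which is the closest earlier result known to us. These two papers go through the finitely many $G$-orbits in $\sigma$, whereas for general $X$ the number of orbits is infinite. Homogeneous varieties with degenerate secant variety were classified in \cite{Zak93,Kaj99}, and the orbits in $\sigma$ for adjoint varieties were described in \cite{KY00}.

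Several of our tools have a history of their own. The idea of deriving the linearity of $\Pi_p$ from relations among the defining quadrics is due to Vermeire \cite{Ver01}. Theorem~\ref{thm:quadrics} plays the role of his condition $(K_2)$. The Lie superalgebra in its proof is the Koszul dual of the coordinate ring of $X$ \cite{GKR}. The derivations we apply to it come from its extension to a Borcherds superalgebra \cite{CP15}. Related non-vanishing results for brackets in Kac--Moody algebras were proved by Marquis \cite{Mar21}. For a general point $p$ of a defective secant variety, the equality $c(p)=0$ is a formula of Russo \cite{Rus09}.

\subsection*{Organization}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:prelim} recalls curve neighborhoods and shows where the six families come from. Sections~\ref{sec:quadrics} and~\ref{sec:entry} prove Theorem~\ref{thm:intro-entry} and do not depend on Section~\ref{sec:prelim}. Section~\ref{sec:degrees} relates entry loci to minimal degrees. Section~\ref{sec:normal} gives one sufficient and one necessary condition for smoothness. The special varieties are examined in Section~\ref{sec:special}, and the proof is completed in Section~\ref{sec:main}.

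\section{Notation and conventions}\label{sec:notation}

Let $T\subseteq B\subseteq P$ be a maximal torus and a Borel subgroup, let $\g$ be the Lie algebra of $G$, and let $x_0\in X$ be the point fixed by $P$. Let $\Delta$ be the set of simple roots, numbered as in Bourbaki, and let $\Delta_P\subseteq\Delta$ correspond to $P$. For $\beta\in\Delta$, let $\omega_\beta$ be the fundamental weight and $P_\beta$ the maximal parabolic subgroup. We write $w_o$ for the longest element of the Weyl group, $\rho$ for the half sum of the positive roots, and $V_\mu$ for the irreducible representation of highest weight $\mu$. The Killing form induces a scalar product $(-,-)$ on weights.

We have $\lambda=\sum_{\beta\notin\Delta_P}\lambda_\beta\omega_\beta$ with all $\lambda_\beta>0$. We identify $H_2(X)$ with $\mathbb{Z}\Delta^\vee/\mathbb{Z}\Delta_P^\vee$. A \emph{degree} is a class $d=\sum_{\beta\notin\Delta_P}d_\beta\beta^\vee$ with all $d_\beta\geq0$. A curve of class $d$ has degree $(\lambda,d)=\sum\lambda_\beta d_\beta$ in $\PP(V)$.

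\begin{conv}
A \emph{conic} is a hypersurface of degree two in a plane. It may be a pair of lines or a double line. Intersections and inclusions of subschemes are scheme-theoretic.
\end{conv}

\begin{conv}\label{conv:aut}
There are isomorphisms $\mathsf{C}_r/P_1\cong\PP^{2r-1}$, $\mathsf{B}_r/P_r\cong\mathsf{D}_{r+1}/P_{r+1}$ and $\mathsf{G}_2/P_1\cong Q^5$. In classification arguments, we present such a factor of $X$ by means of the larger group.
\end{conv}

\begin{notation}
A hat denotes the affine cone over a subvariety of $\PP(V)$. For $x\in X$, we write $\widehat T_x\subseteq V$ for the tangent space of $\widehat X$ along the line $x$.
\end{notation}

\begin{notation}
We regard $S^2V$ as the space of symmetric tensors and write $S^2V=V_{2\lambda}\oplus E$ as a $G$-module. For $u,v\in V$, we denote by $u*v$ the component of $u\otimes v+v\otimes u$ in $E$.
\end{notation}

By a theorem of Kostant (cf. \cite[Proposition~1.3.2]{GKR}), the coordinates of the map $v\mapsto v*v$ generate the ideal of $X$. In particular, $\widehat T_{[x]}=\{u\in V\mid x*u=0\}$.

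\section{Preliminaries}\label{sec:prelim}

This section determines when the conics through a point sweep out $X$ or a divisor in $X$.

\subsection{Curve neighborhoods}

Let $d$ be a degree. For $x\in X$, the \emph{curve neighborhood} $\Gamma_d(x)$ is the union of the images of the genus zero stable maps of class $d$ which pass through $x$. We put $\Gamma_d=\Gamma_d(x_0)$.

\begin{notation}
Let $\sum_{\beta\in\Delta}m_\beta\beta^\vee$ be the sum of the coroots of the members of Kostant's cascade of orthogonal roots. Let $d_X=\sum_{\beta\notin\Delta_P}m_\beta\beta^\vee$ be its class in $H_2(X)$.
\end{notation}

Adding up the cascade in each simple type gives the following values.
\[
\begin{array}{l|l}
\mathsf{A}_r & m_i=\min(i,r+1-i)\\
\mathsf{B}_r,\ r\geq3 & m_i=2\lceil i/2\rceil\ \text{ for } i<r,\quad m_r=\lceil r/2\rceil\\
\mathsf{C}_r,\ r\geq2 & m_i=i\\
\mathsf{D}_r,\ r\geq4 & m_i=2\lceil i/2\rceil\ \text{ for } i\leq r-2,\quad m_{r-1}=m_r=\lfloor r/2\rfloor\\
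\mathsf{E}_6 & (2,2,4,6,4,2)\\
\mathsf{E}_7 & (2,5,6,8,7,4,3)\\
\mathsf{E}_8 & (4,8,10,14,12,8,6,2)\\
\mathsf{F}_4 & (2,6,4,2)\\
\mathsf{G}_2 & (2,2)
\end{array}
\]

\begin{fact}\label{fact:nbhd}
Let $d$ be a degree.
\begin{enumerate}
\item For $d\neq0$, the space $\overline M_{0,2}(X,d)$ of stable maps is irreducible of dimension $n+(c_1(X),d)-1$ \textup{(\cite{FP97,KP01})}.
\item The set $\Gamma_d$ is a $P$-stable Schubert variety, and $\Gamma_{d'}\subseteq\Gamma_d$ for $d'\leq d$ \textup{(\cite{BM15})}.
\item We have $\Gamma_d=X$ if and only if $d\geq d_X$ \textup{(\cite[Theorem~4.7, Corollary~7.12]{Bar16}, applied to each simple factor)}.
\end{enumerate}
\end{fact}

\subsection{Large neighborhoods of conics}

\begin{lem}\label{lem:codim0}
We have $(\lambda,d_X)=2$ if and only if $X$ belongs to \textup{(I)}, \textup{(II)} or \textup{(III)}.
\end{lem}

\begin{proof}
The equation $\sum\lambda_\beta m_\beta=2$ has three kinds of solutions. The first is $\lambda=2\omega_\beta$ with $m_\beta=1$, which gives $\nu_2(\PP^a)$. The second is $\lambda=\omega_\beta+\omega_{\beta'}$ with $m_\beta=m_{\beta'}=1$, which gives $\PP^a\times\PP^b$ and $\mathrm{Fl}(1,r;r+1)$. The third is $\lambda=\omega_\beta$ with $m_\beta=2$. By the table and Convention~\ref{conv:aut}, it gives the remaining members of the three families.
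\end{proof}

\begin{lem}\label{lem:codim1}
Let $d$ be a minimal degree with $(\lambda,d)=2$ and $\ell(d)=n-1$. Then one of the following holds.
\begin{enumerate}
\item We can write $X=\nu_m(\PP^1)\times Y$ as in \textup{(IV)} in such a way that $d=d_Y$.
\item The variety $X$ belongs to \textup{(V)}, and $d_\beta=1$ for all $\beta\notin\Delta_P$.
\item The variety $X$ belongs to \textup{(VI)}.
\end{enumerate}
\end{lem}

\begin{proof}
As a Schubert divisor, $\Gamma_d$ is the preimage of the Schubert divisor $D\subseteq G/P_\beta$ for some $\beta\notin\Delta_P$. It surjects onto $G/P_{\beta'}$ for every other $\beta'\notin\Delta_P$, so $d_{\beta'}\geq m_{\beta'}\geq1$. Since $\Gamma_d\neq X$, it follows that $d_\beta<m_\beta$. Hence $D$ is the degree $d_\beta$ neighborhood of the base point of $G/P_\beta$. Every line in $G/P_\beta$ meets the ample divisor $D$. Therefore $m_\beta=d_\beta+1$.

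\emph{First case: $d_\beta=0$.} Then $D$ is a point, so $G/P_\beta=\PP^1$ and $X=\nu_m(\PP^1)\times Y$. The divisor $\Gamma_d$ is a copy of $Y$. Since $d$ is minimal, we get $d=d_Y$, and Lemma~\ref{lem:codim0} applies to $Y$.

\emph{Second case: $d_\beta=1$.} If $\iota$ is the index of $G/P_\beta$, the lines through a point form a family of dimension $\iota-2$. They sweep out a divisor, so $\iota\geq\dim G/P_\beta$. By \cite{KO73} and since $m_\beta=2$, the variety $G/P_\beta$ is a quadric $Q^b$ with $b\geq3$. The equation $(\lambda,d)=2$ gives $\lambda=2\omega_\beta$, or $\lambda=\omega_\beta+\omega_{\beta'}$ with $d_{\beta'}=m_{\beta'}=1$. Thus $X$ is $\nu_2(Q^b)$ or $\PP^a\times Q^b$, unless $\beta$ and $\beta'$ lie in the same simple factor. By the table, such a factor has type $\mathsf{A}_3$ or $\mathsf{C}_2$. We obtain $\mathrm{Fl}(1,2;4)$ and $\mathrm{Sp}_4/B$.

\emph{Third case: $d_\beta=2$.} Then $\lambda=\omega_\beta$ and $m_\beta=3$. The hyperplane section $D$ is $P$-stable, so $V^*$ contains a $P$-stable line. Hence $-w_o\beta=\beta$. By the table and Convention~\ref{conv:aut}, $X$ is $\mathrm{Gr}(3,6)$, $\mathsf{D}_6/P_6$, $\mathsf{E}_7/P_7$ or $\mathsf{C}_r/P_3$. In the last case, two isotropic $3$-spaces on a connected curve of degree two span at most five dimensions, so they meet. The isotropic $3$-spaces which meet a given one form a variety of dimension $4r-7$, while $n=6r-12$. This forces $r=3$.
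\end{proof}

\subsection{Classical facts on the special varieties}

We use the following descriptions, for which we refer to \cite[Chapters~III, IV, VI]{Zak93} and \cite{LM01,LM03}.

\begin{fact}\label{fact:classical}
\leavevmode
\begin{enumerate}
\item If $X$ belongs to \textup{(I)}, then $\sigma\setminus X$ is a single orbit.
\item The varieties in \textup{(II)} are smooth hyperplane sections of $\PP^r\times\PP^r$, $\mathrm{Gr}(2,2r)$ and $\mathsf{E}_6/P_1$, respectively.
\item For the varieties in \textup{(VI)}, put $a=1,2,4,8$, respectively. Then $n=3a+3$, the index is $2a+2$, and $\PP(V)$ consists of four orbits, of dimensions $3a+3$, $5a+4$, $6a+6$ and $6a+7$.
\item Let $\g$ be as in \textup{(III)}, with highest root $\theta$. Then $\theta$ is the fundamental weight of a long simple root. Let $\g=\g_{-2}\oplus\dots\oplus\g_2$ be the grading by $\theta^\vee$. The $\g_0$-module $\g_1$ is irreducible. The closed orbit in $\PP(\g_1)$ is a twisted cubic, a product $\PP^1\times Q^b$ with $b\geq1$, or a member of \textup{(VI)}.
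\end{enumerate}
\end{fact}

\section{A property of Kostant's quadrics}\label{sec:quadrics}

Here we prove the algebraic statement behind Theorem~\ref{thm:intro-entry}. We allow arbitrary coefficient rings because we shall need to control scheme structures.

\begin{thm}\label{thm:quadrics}
Let $R$ be a commutative $\CC$-algebra. Let $u,v\in R\otimes V$ satisfy $u*v=0$. Then $(u*u)\wedge(v*v)=0$ in $R\otimes\bigwedge^2E$.
\end{thm}

\begin{notation}
Let $\mathfrak a=\g\oplus\CC z$, where $z$ is central and acts on $V$ as the identity. Let $a_1,\dots,a_s$ be an orthonormal basis of $\g$. Put $t_0=|\lambda|z$ and $t_j=\sqrt{-1}\,a_j$ for $j\geq1$. The element $\Theta=\sum_{j\geq0}t_j\otimes t_j$ acts on the tensor product of any two $\mathfrak a$-modules, and commutes with $\mathfrak a$.
\end{notation}

\begin{lem}\label{lem:theta}
On $V\otimes V$, the operator $\Theta$ vanishes on $V_{2\lambda}$ and restricts to an automorphism of $E$. On $E\otimes E$, the operator $\Theta$ is invertible.
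\end{lem}

\begin{proof}
The operator $\sum a_j\otimes a_j$ acts on a component $V_\nu$ of $V_\mu\otimes V_{\mu'}$ by the scalar
\[
(\mu,\mu')-\tfrac12\left(|\mu+\mu'+\rho|^2-|\nu+\rho|^2\right).
\]
This scalar is at most $(\mu,\mu')$, with equality exactly for $\nu=\mu+\mu'$. The first assertion follows. A highest weight $\mu$ of $E$ is dominant and smaller than $2\lambda$, so
\[
|2\lambda|^2-|\mu|^2=|2\lambda-\mu|^2+2(2\lambda-\mu,\mu)>0\,.
\]
Since $z$ acts on $E$ by $2$, every eigenvalue of $\Theta$ on a summand $V_\mu\otimes V_{\mu'}$ of $E\otimes E$ is at least $|2\lambda|^2-(\mu,\mu')>0$.
\end{proof}

\begin{notation}
Let $\mathfrak f$ be the free Lie superalgebra on $V$, where $V$ is odd and has degree one. We identify $\mathfrak f_2$ with $S^2V$ by $[u,v]=u\otimes v+v\otimes u$. Let $L=\bigoplus_{i\geq1}L_i$ be the quotient of $\mathfrak f$ by the ideal generated by $V_{2\lambda}$. Then $L_1=V$, $L_2=E$ and $[u,v]=u*v$. The Lie algebra $\mathfrak a$ acts on $L$ by derivations.
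\end{notation}

\begin{lem}\label{lem:injective}
The bracket $\bigwedge^2L_2\to L_4$ is injective.
\end{lem}

\begin{proof}
Let $\xi\in V^*$. We regard $\mathfrak a\ltimes L$ as an $\mathfrak f$-module. Since $\mathfrak f$ is free, there is an odd derivation $\partial\colon\mathfrak f\to\mathfrak a\ltimes L$ of degree $-1$ with
\[
\partial v=\sum_j\xi(t_jv)\,t_j\qquad\text{for }v\in V\,.
\]
For $u,v\in V$, we have $\partial[u,v]=[\partial u,v]-[u,\partial v]=(\partial u)v+(\partial v)u$. In other words,
\begin{equation}\label{eq:partial}
\partial e=(\xi\otimes1)(\Theta e)\qquad\text{for }e\in S^2V\,.
\end{equation}
By Lemma~\ref{lem:theta}, $\partial$ kills $V_{2\lambda}$. As $V_{2\lambda}$ also acts by zero on $\mathfrak a\ltimes L$, the derivation kills the ideal generated by $V_{2\lambda}$. It therefore descends to a derivation $\partial\colon L\to\mathfrak a\ltimes L$.

Define $\varphi_\xi\in E^*$ by $\varphi_\xi(e)=\frac12(\xi\otimes\xi)(\Theta e)$. The tensor $\Theta e$ is symmetric, and $\Theta$ commutes with $\mathfrak a$. Hence \eqref{eq:partial} gives
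\[
\partial^2e=\sum_j(\xi\otimes\xi)\big((1\otimes t_j)\Theta e\big)\,t_j=\sum_j\varphi_\xi(t_je)\,t_j\qquad\text{for }e\in E\,.
\]
Let $e,e'\in E$. When we expand $\partial^2[e,e']$, the two terms $\pm[\partial e,\partial e']$ cancel. What remains is
\[
\partial^2[e,e']=(\partial^2e)e'-(\partial^2e')e=(\varphi_\xi\otimes1)\big(\Theta(e\otimes e'-e'\otimes e)\big)\,.
\]
Now let $w\in\bigwedge^2E\subseteq E\otimes E$ lie in the kernel of the bracket. Then $(\varphi_\xi\otimes1)(\Theta w)=0$ for all $\xi$. The forms $\varphi_\xi$ span $E^*$, because $\Theta$ is an automorphism of $E$. Thus $\Theta w=0$, and Lemma~\ref{lem:theta} gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadrics}]
We compute in $R\otimes L$. The Jacobi identity gives $[[u,u],v]=2[u,[u,v]]=0$, and hence $[[u,u],[v,v]]=0$. The injection of Lemma~\ref{lem:injective} stays injective after tensoring with $R$.
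\end{proof}

\section{Entry loci}\label{sec:entry}

In this section, we show that the secant lines through a point are cut out by linear equations.

\begin{notation}
Let $U=\PP(V)\setminus X$. The Hilbert scheme of subschemes $Z\subseteq X$ of length two is smooth and irreducible of dimension $2n$. Let $H$ be the open subset where the line $\langle Z\rangle$ is not contained in $X$. Put
\[
\ts=\{(Z,p)\in H\times U\mid p\in\langle Z\rangle\}\,,
\]
with projections $\tau\colon\ts\to H$ and $\pi\colon\ts\to U$. The variety $\ts$ is open in a $\PP^1$-bundle over $H$. It is thus smooth and irreducible of dimension $2n+1$. The morphism $\pi$ is projective, with image $\sigma\setminus X$.
\end{notation}

\begin{thm}\label{thm:incidence}
As a scheme over $U$, the variety $\ts$ is isomorphic to the subscheme of $U\times\PP(V)$ consisting of the pairs $([v],[u])$ with $u*v=0$.
\end{thm}

\begin{proof}
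We compare points with values in a $\CC$-algebra $R$. Both constructions below are canonical, so we may shrink $\operatorname{Spec}R$ freely. Let $v\in R\otimes V$ represent an $R$-point of $U$. Then $v*v$ vanishes nowhere.

Let $u\in R\otimes V$ vanish nowhere and satisfy $u*v=0$. Then $u$ and $v$ are everywhere independent. By Theorem~\ref{thm:quadrics}, we have $u*u=q\,(v*v)$ for a unique $q\in R$. Hence
\begin{equation}\label{eq:line}
(sv+tu)*(sv+tu)=(s^2+qt^2)\,(v*v)\,.
\end{equation}
The line spanned by $u$ and $v$ therefore meets $X$ in the scheme $s^2+qt^2=0$, which is flat of degree two over $R$. This defines an $R$-point of $\ts$.

Conversely, let $(Z,[v])$ be an $R$-point of $\ts$. The line $\langle Z\rangle$ is given by a free direct summand $M\subseteq R\otimes V$ of rank two which contains $v$. The scheme $Z$ is a relative divisor on this line, defined by a quadratic form $f$ on $M$. The equations of $X$ vanish on $Z$, so there is an $e\in R\otimes E$ with $w*w=f(w)\,e$ for all $w\in M$. Taking $w=v$ shows that $f(v)$ is a unit and that $e$ vanishes nowhere. Thus $Z=\langle Z\rangle\cap X$. Moreover, $\{u\in M\mid u*v=0\}$ is the orthogonal complement of $v$ with respect to $f$, and is a direct summand of rank one. It defines an $R$-point of $\PP(V)$. The two constructions are inverse to each other.
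\end{proof}

\begin{cor}\label{cor:entry}
Let $p=[v]\in\sigma\setminus X$, and let $K_v=\{u\in V\mid u*v=0\}$.
\begin{enumerate}
\item The union of the secant lines through $p$ is $\Pi_p=\PP(\CC v\oplus K_v)$, and $Q_p=\Pi_p\cap X$ is a quadric hypersurface in $\Pi_p$.
\item The scheme-theoretic fiber $\pi^{-1}(p)$ is the projective space $\PP(K_v)$ of dimension $k(p)-1$. Along this fiber, the differential of $\pi$ has rank $2n+2-k(p)$.
\item We have $\Pi_{p'}=\Pi_p$ for all $p'\in\Pi_p\setminus X$.
\item We have $k(p)\geq\delta+1$, with equality for general $p$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:incidence}, the fiber is $\PP(K_v)$. Its tangent spaces are the kernels of $d\pi$. This proves (2), (4) and the first half of (1). By Theorem~\ref{thm:quadrics}, there is a quadratic form $q$ on $K_v$ with $u*u=q(u)\,(v*v)$. By \eqref{eq:line}, $Q_p$ is given by $s^2+q(u)=0$ in the coordinates $sv+u$. This completes (1). Every line in $\Pi_p$ is thus a secant line, so $\Pi_p\subseteq\Pi_{p'}$ in (3). In particular $p\in\Pi_{p'}$, and the opposite inclusion follows by symmetry.
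\end{proof}

The next corollary describes the identifiable points and the second Terracini locus of $X$.

\begin{cor}\label{cor:terracini}
\leavevmode
\begin{enumerate}
\item A point $p\in\sigma\setminus X$ satisfies $k(p)\geq2$ if and only if it lies in the plane of a conic contained in $X$.
\item If $p\notin X$ lies on the line through two distinct points $x,y\in X$, then
\[
k(p)=1+\dim(\widehat T_x\cap\widehat T_y)\,.
\]
\item The embedded tangent spaces of $X$ at two distinct points meet if and only if these points lie on a line or a conic contained in $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Every line in the plane of a conic of $X$ is a secant line. Together with Corollary~\ref{cor:entry}(1), this gives (1). The image of $d\pi$ at $(\{x,y\},p)$ is the tangent space at $p$ of $\PP(\widehat T_x+\widehat T_y)$. So (2) follows from Corollary~\ref{cor:entry}(2). Assertion (3) is clear if the line through the two points lies in $X$. Otherwise, it follows from (2), because for $k(p)\geq2$ this line lies in a plane of $\Pi_p$.
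\end{proof}

\section{Entry loci and minimal degrees}\label{sec:degrees}

We now sort the points with $k(p)\geq2$ according to the class $d(p)$.

\begin{notation}
Let $d$ be a degree with $(\lambda,d)=2$. Let $J_d$ be the set of all $Z\in H$ which lie on a conic $C\subseteq X$ of class $d$. It is closed in $H$, since the Hilbert scheme of conics is projective. Put
\[
\Sigma_d=\{p\in\sigma\setminus X\mid k(p)\geq2\text{ and }d(p)=d\}\,.
\]
\end{notation}

If $(Z,p)\in\ts$ and $Z$ lies on a conic $C\subseteq X$, then the plane of $C$ contains $p$, lies in $\Pi_p$, and meets $X$ in $C$. Hence
\begin{equation}\label{eq:Jd}
\tau^{-1}(J_d)=\pi^{-1}(\Sigma_d)\,.
\end{equation}
In particular, the sets $\Sigma_d$ are closed in $U$, and the finitely many sets $J_d$ are pairwise disjoint.

\begin{lem}\label{lem:dense}
The reduced subschemes are dense in $J_d$.
\end{lem}

\begin{proof}
We first show that every double line $C\subseteq X$ is a limit of reduced conics in $X$. Let $\iota$ be the anticanonical degree of the underlying line $l$. The normal bundle $N_{l/X}$ is globally generated and is a subbundle of a sum of copies of $\OO(1)$. Hence $N_{l/X}\cong\OO(1)^{\iota-2}\oplus\OO^{n+1-\iota}$. The lines of this class thus form a family of dimension $n+\iota-3$. A planar double structure on such a line is determined by a subbundle $\OO(1)$ of its normal bundle. Therefore the double lines of class $[C]$ depend on at most $n+2\iota-6$ parameters.

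On the other hand, $C$ is a local complete intersection. The Hilbert scheme of $X$ therefore has dimension at least $\chi(N_{C/X})=n+2\iota-3$ at $C$ (cf. \cite[Section~I.2]{Kol96}). So $C$ deforms to a reduced conic.

Now let $Z\in J_d$ lie on a conic $C\subseteq X$. Then $Z=\langle Z\rangle\cap C$. By the above, the pair $(C,\langle Z\rangle)$ is a limit of pairs consisting of a reduced conic in $X$ and a transverse line in its plane. The intersections of these pairs are reduced and tend to $Z$.
\end{proof}

\begin{thm}\label{thm:components}
Let $d$ be a degree with $(\lambda,d)=2$. The set $\Sigma_d$ is nonempty if and only if $d$ is a minimal degree. In this case, the following holds.
\begin{enumerate}
\item The set $J_d$ is irreducible of codimension $n-\ell(d)$ in $H$.
\item The set $\Sigma_d$ has a dense $G$-orbit, on which $c(p)=n-\ell(d)$.
\item We have $\dim\Sigma_d=n+2\ell(d)+1-(c_1(X),d)$.
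\end{enumerate}
\end{thm}

\begin{proof}
Let $\{x,y\}\in H$ be reduced. A conic in $X$ through $x$ and $y$ is reduced, and it is smooth at both points. A stable map of class $d$ which sends its two marked points to $x$ and $y$ is an isomorphism onto such a conic. Hence $\{x,y\}\in J_d$ if and only if $y\in\Gamma_d(x)$.

By Lemma~\ref{lem:dense}, $J_d$ is therefore empty if and only if $\Gamma_d$ is covered by lines of $X$ through $x_0$. This is the case if $d$ is not minimal. Conversely, suppose that it is the case. A line in $X$ has class $\beta^\vee$ for some $\beta\notin\Delta_P$, and maps injectively to $G/P_\beta$. If it joins $x_0$ to another point of $\Gamma_d$, then $d_\beta\geq1$, so $\beta^\vee<d$. Since $\Gamma_d$ is irreducible, it equals $\Gamma_{\beta^\vee}$ for one such $\beta$. Thus $d$ is not minimal.

Now let $d$ be minimal. The pairs $(x,y)$ with $y\in\Gamma_d(x)$ form an irreducible variety of dimension $n+\ell(d)$. It has a dense $G$-orbit, because $\Gamma_d$ is a Schubert variety. With Lemma~\ref{lem:dense}, this gives (1). The dense orbit contains a pair $(x,y)$ of distinct $T$-fixed points, and $T$ is transitive on the other points of the line through them. By \eqref{eq:Jd}, any of these points $p$ has a dense orbit in $\Sigma_d$.

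By Fact~\ref{fact:nbhd}(1), the fiber of $\overline M_{0,2}(X,d)$ over $(x,y)$ has dimension $(c_1(X),d)-1-\ell(d)$. By the first paragraph, this fiber is parametrized bijectively by the planes in $\Pi_p$ through $x$ and $y$. These form a projective space of dimension $k(p)-2$. Hence
\[
k(p)-1=(c_1(X),d)-\ell(d)\,,
\]
which proves (2). Finally, \eqref{eq:Jd} gives $\dim\Sigma_d=n+\ell(d)+1-(k(p)-1)$, which is (3).
\end{proof}

\begin{cor}\label{cor:defective}
We have $\delta>0$ if and only if $X$ belongs to \textup{(I)}, \textup{(II)} or \textup{(III)}. In this case, $d(p)=d_X$ and $c(p)=k(p)-\delta-1$ for all $p\in\sigma\setminus X$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:entry}(4), we have $\delta>0$ if and only if $J_d=H$ for some $d$. By Theorem~\ref{thm:components} and Fact~\ref{fact:nbhd}(3), this means that $d=d_X$ and $(\lambda,d_X)=2$. So Lemma~\ref{lem:codim0} applies. Since $d(p)$ is then constant, so is $c(p)-k(p)$. At a general point we have $c(p)=0$ and $k(p)=\delta+1$.
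\end{proof}

\section{The normal bundle of a fiber}\label{sec:normal}

This section explains the meaning of $c(p)$. We fix $p\in\sigma\setminus X$ and write $k=k(p)$ and $F=\pi^{-1}(p)\cong\PP^{k-1}$. Let $N$ be the normal bundle of $F$ in $\ts$. By Corollary~\ref{cor:entry}(2), the differential of $\pi$ makes $N$ a subbundle of the trivial bundle $T_pU\otimes\OO_F$.

\begin{lem}\label{lem:degree}
If $k\geq2$, then $\det N^*\cong\OO_F(c(p))$. In particular, $c(p)\geq0$.
\end{lem}

\begin{proof}
Let $\eta\colon\mathcal Z\to H$ be the universal family. It is open in the blow-up of $X\times X$ along the diagonal, and $\eta$ is a double cover ramified along the exceptional divisor $D$. Let $p_1,p_2\colon\mathcal Z\to X$ be the projections, and let $\mathcal M\subseteq V\otimes\OO_H$ be the rank two bundle of the lines $\langle Z\rangle$. The formulas for the canonical class of a blow-up and of a double cover give
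\[
\eta^*c_1(H)=p_1^*c_1(X)+p_2^*c_1(X)-(n-2)D\,.
\]
The map $p_1^*\OO(-1)\oplus p_2^*\OO(-1)\to\eta^*\mathcal M$ has a determinant which vanishes to first order along $D$. Hence
\[
\eta^*c_1(\mathcal M^*)=p_1^*\lambda+p_2^*\lambda-D\,.
\]

A line $l\subseteq F$ is the pencil of lines through $p$ in a plane of $\Pi_p$. This plane meets $X$ in a conic $C$ of class $d(p)$. The pullback of $\eta$ to $l$ is the projection $C\to l$ from $p$, which is flat of degree two. Both $p_1$ and $p_2$ send the fundamental cycle of $C$ to $d(p)$. As $\mathcal M^*$ has degree one on $l$, the second formula gives $D\cdot C=2$. The first formula then gives $c_1(H)\cdot l=(c_1(X),d(p))-n+2$.

The relative tangent bundle of $\tau$ restricts to $\mathrm{Hom}(\widehat p,\mathcal M/\widehat p\,)$ on $l$, and thus has degree $-1$. The tangent bundle of $F$ has degree $k$. Altogether,
\[
\deg N|_l=(c_1(X),d(p))-n+2-1-k=-c(p)\,.
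\]
The last assertion holds because $N^*$ is globally generated.
\end{proof}

\begin{thm}\label{thm:smooth}
If $c(p)\leq1$, then $\sigma$ is smooth at $p$.
\end{thm}

\begin{proof}
Let $W\subseteq T_pU$ be the span of the fibers of $N$.

\begin{proof}[Claim: The natural map $S^jW^*\to H^0(F,S^jN^*)$ is bijective for all $j\geq0$]\renewcommand{\qedsymbol}{$\triangle$}
The subbundle $N$ defines a morphism from $F$ to a Grassmannian. If $c(p)=0$, this morphism is constant, and the claim is clear. If $c(p)=1$, it is an isomorphism onto a linear subspace of the Grassmannian, by Lemma~\ref{lem:degree}. Linear subspaces of a Grassmannian are of two kinds. Accordingly, we can write $W=W_0\oplus W_1$ with $\dim W_1=k$ and $N=(W_0\otimes\OO_F)\oplus N_1$, where $N_1$ is the tautological bundle of lines or the tautological bundle of hyperplanes in $W_1$.

It suffices to see that $H^0(F,S^jN_1^*)=S^jW_1^*$. For the first kind, $N_1^*=\OO(1)$. For the second kind, we use the exact sequence
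\[
0\to S^{j-1}W_1^*\otimes\OO(-1)\to S^jW_1^*\otimes\OO\to S^jN_1^*\to0
\]
and the vanishing of all cohomology of $\OO(-1)$.
\end{proof}

Choose local functions $y=(y_1,\dots,y_h)$ on $U$ which vanish at $p$ and whose differentials restrict to a basis of $W^*$. By Corollary~\ref{cor:entry}(2), the ideal of $F$ is $\mathcal J=\mathfrak m_p\OO_{\ts}$. We have $\mathcal J^j/\mathcal J^{j+1}=S^jN^*$. The claim and induction on $j$ show that
\[
\CC[y]/(y)^j\to H^0(\ts,\OO_{\ts}/\mathcal J^j)
\]
is bijective for all $j$. By the theorem on formal functions, the composition
\[
\CC[[y]]\to\widehat{\OO}_{\sigma,p}\to(\pi_*\OO_{\ts})_p^{\wedge}
\]
is an isomorphism. The second arrow is the completion of an injection of coherent sheaves, so it is injective. Hence the first arrow is an isomorphism.
\end{proof}

In the opposite direction, we use the following form of purity. By Corollary~\ref{cor:entry}(3), the function $k$ is constant on the fibers of $\tau$. We may thus regard it as an upper semicontinuous function on $H$.

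\begin{lem}\label{lem:purity}
Suppose that $\sigma$ is smooth at $p$ and that $k(p)>\delta+1$. Let $(Z,p)\in F$. Then the locus $\{k>\delta+1\}\subseteq H$ has codimension at most $\delta+1$ at $Z$.
\end{lem}

\begin{proof}
Over the smooth locus of $\sigma$, the differential $T_{\ts}\to\pi^*T_\sigma$ is a map between bundles of ranks $2n+1$ and $2n+1-\delta$. By Corollary~\ref{cor:entry}(2), it fails to be surjective exactly where $k>\delta+1$. Every component of the zero locus of its maximal minors has codimension at most $\delta+1$. Since $\tau$ is smooth, the same bound holds on $H$.
\end{proof}

\section{The special varieties}\label{sec:special}

We now compute $c(p)$, or prove that $p$ is singular, in the cases listed in Lemmas~\ref{lem:codim0} and~\ref{lem:codim1}. Throughout, $p$ is a point of $\sigma\setminus X$ with $k(p)\geq2$.

\begin{prop}\label{prop:easy}
We have $c(p)\leq1$ in each of the following cases.
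\begin{enumerate}
\item The variety $X$ belongs to \textup{(I)} or \textup{(II)}.
\item The variety $X$ belongs to \textup{(V)}, and $d(p)_\beta=1$ for all $\beta\notin\Delta_P$.
\item The variety $X$ belongs to \textup{(VI)}.
\end{enumerate}
In the third case, $p$ lies on a line through two distinct points of $X$.
\end{prop}

\begin{proof}[Proof of \textup{(1)}]
We use Corollary~\ref{cor:defective} and Fact~\ref{fact:classical}. In family (I), the function $k$ is constant, so $c(p)=0$. In family (II), $X$ is a hyperplane section of a variety $X'$ in (I). The space $\Pi_p$ is the intersection of the hyperplane with the corresponding space for $X'$. Thus the values of $k$ differ by at most one, and $c(p)\leq1$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
The variety $\nu_2(Q^b)$ contains no lines. So $Q_p$ is a conic, and $c(p)=b+1-b=1$.

In the other cases, $X$ lies in a Segre variety $\PP^a\times\PP^{b+1}$, and $p$ lies in the plane of a conic of bidegree $(1,1)$. Thus $p$ is a matrix of rank two. Its entry locus in the Segre variety is a product $l\times l'$ of two lines, which contains $Q_p$. Hence $k(p)\leq3$. For $X=\PP^a\times Q^b$, this gives $c(p)\leq a+b+2-(a+1+b)=1$.

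The varieties $\mathrm{Fl}(1,2;4)$ and $\mathrm{Sp}_4/B$ consist of incident pairs of a point and a line in $\PP^3$. They cannot contain $l\times l'$, since distinct lines share at most one point. So $k(p)=2$. The numbers $n$ and $(c_1(X),d(p))$ both equal $5$ for the first variety and $4$ for the second. Again $c(p)=1$.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
We have $\delta=0$ by Corollary~\ref{cor:defective}. Hence the preimage of $\Sigma_{d(p)}$ in $\ts$ has dimension at most $2n=6a+6$, and $\Sigma_{d(p)}$ has smaller dimension. By Fact~\ref{fact:classical}(3), $\Sigma_{d(p)}$ is the orbit of dimension $5a+4$. It follows that $k(p)-1\leq a+2$ and
\[
c(p)\leq(3a+3)+(a+2)-2(2a+2)=1\,.
\]
Since $\Sigma_{d(p)}$ is a single orbit, the last assertion follows from Lemma~\ref{lem:dense}.
\end{proof}

For the next proposition, let $e_\alpha$ be a root vector and $h_\alpha$ the coroot vector attached to a root $\alpha$.

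\begin{prop}\label{prop:adjoint}
Let $X\subseteq\PP(\g)$ belong to \textup{(III)}. If $p$ is conjugate to $[e_\alpha+e_{\alpha'}]$ for two orthogonal long roots $\alpha$ and $\alpha'$, then $\sigma$ is singular at $p$. Otherwise $c(p)=0$.
\end{prop}

\begin{proof}
Any two distinct points of $X$ are simultaneously conjugate to points $[e_\alpha]$ and $[e_{\alpha'}]$, where $\alpha$ and $\alpha'$ are long roots. If $(\alpha,\alpha'^\vee)=1$, they span a line in $X$. Otherwise, they define a point of $H$, and we compute $k$ by Corollary~\ref{cor:terracini}(2). The space $\widehat T_{[e_\alpha]}$ is spanned by $h_\alpha$ and the vectors $e_\gamma$ with $(\gamma,\alpha^\vee)\geq1$.

If $\alpha'=-\alpha$, the two tangent spaces meet in $\CC h_\alpha$. This is the general position, so $\delta=1$ and $c(p)=k(p)-2$. If $(\alpha,\alpha'^\vee)=-1$, they meet in $\CC e_{\alpha+\alpha'}$. In both cases $k=2$.

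If $\alpha$ and $\alpha'$ are orthogonal, then $k-1$ is the number of roots $\gamma$ with $(\gamma,\alpha^\vee)=(\gamma,\alpha'^\vee)=1$. There is at least one, as $\delta=1$. These roots are permuted by $\gamma\mapsto\alpha+\alpha'-\gamma$. So there are at least two, except possibly if $(\alpha+\alpha')/2$ is a root. In that case $\g$ has type $\mathsf{B}_r$ with $r\geq3$ or $\mathsf{F}_4$, and the pair is conjugate to $\varepsilon_1\pm\varepsilon_2$. Then $\varepsilon_1\pm\varepsilon_3$ are two such roots. Hence a reduced member of $H$ has $k\geq3$ if and only if it is conjugate to an orthogonal pair.

\begin{proof}[Claim: If $k(p)\geq3$, then $p$ lies on a line through two distinct points of $X$]\renewcommand{\qedsymbol}{$\triangle$}
Suppose not. Then $Q_p$ is a double hyperplane. We may assume that it contains $[e_\theta]$. The tangent space of $Q_p$ at this point is all of $\Pi_p$, so
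\[
\widehat\Pi_p\subseteq\widehat T_{[e_\theta]}=\CC h_\theta\oplus\g_1\oplus\g_2\,.
\]
A vector in this space with a nonzero component in $\CC h_\theta$ is conjugate to a multiple of $h_\theta$, and hence to a multiple of $e_\theta+e_{-\theta}$. It gives a point outside $X$ with $k=2$. By Corollary~\ref{cor:entry}(3), $\Pi_p$ contains no such point. Thus $\widehat\Pi_p=\widehat\Pi'\oplus\g_2$ for a linear space $\Pi'\subseteq\PP(\g_1)$ of dimension $k(p)-1\geq2$. The support of $Q_p$ is a hyperplane through $[e_\theta]$, so it does not contain $\Pi'$. Choose $p'\in\Pi'\setminus X$.

The scheme $Y=X\cap\PP(\g_1)$ is open and closed in the fixed scheme of the cocharacter $\theta^\vee$ on $X$. It is therefore smooth, and it is the closed orbit described in Fact~\ref{fact:classical}(4). The point $p'$ lies in the plane of a double line $C\subseteq\Pi'\cap Y$. Since $\Pi_{p'}=\Pi_p$, it lies on no line through two distinct points of $Y$.

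This is impossible for a twisted cubic, which contains no line. It is impossible for a member of (VI) by Proposition~\ref{prop:easy}. Finally, let $Y=\PP^1\times Q^b$. One of the two projections contracts the support of $C$. As $H^0(C,\OO_C)=\CC$, the scheme $C$ lies in a fiber, which must be a copy of $Q^b$. Then $p'$ lies in the span of a smooth quadric in $Y$, and a general line through $p'$ in this span meets $Y$ twice. This is again a contradiction.
\end{proof}

We conclude that $c(p)>0$ if and only if $p$ is conjugate to a point $[e_\alpha+e_{\alpha'}]$ as in the statement. Suppose that $\sigma$ is smooth at such a point. By Lemma~\ref{lem:purity}, applied to a reduced $Z$, the conjugates of orthogonal pairs have codimension at most two in $X\times X$. So there is a Schubert cell $B[e_\mu]$ of codimension at most two with $(\mu,\theta)=0$.

Write $\theta=\omega_\beta$. The cells of codimension at most two belong to the roots $\mu=-\theta$, $\mu=\beta-\theta$ and $\mu=s_{\beta'}(\beta-\theta)$ with $\beta'\in\Delta\setminus\{\beta\}$. Since $s_{\beta'}$ fixes $\theta$, all of them satisfy $(\mu,\theta^\vee)\leq-1$. This contradiction shows that $\sigma$ is singular at $p$.
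\end{proof}

\begin{prop}\label{prop:product}
Let $X=\nu_m(\PP^1)\times Y$ be as in \textup{(IV)}, and let $d(p)=d_Y$. Then $p=x\otimes p'$ with $x\in\nu_m(\PP^1)$ and $p'\in\sigma(Y)\setminus Y$. We have $c(p)=c(p')+1$, where $c(p')$ is computed for $Y$. If $c(p')\geq1$, then $\sigma$ is singular at $p$.
\end{prop}

\begin{proof}
Each plane through $p$ in $\Pi_p$ meets $X$ in a conic which has degree zero over $\PP^1$. This conic lies in a fiber $\{x\}\times Y$. The spans of distinct fibers are disjoint, so $x$ is determined by $p$. Hence $p=x\otimes p'$ and $\Pi_p=x\otimes\Pi_{p'}$. Since $n=\dim Y+1$, we get $c(p)=c(p')+1$.

Write $x=[a^m]$ for a basis $a,b$ of $\CC^2$, and put $p'=[v']$ and $v=a^m\otimes v'$. Let $W$ be the Zariski tangent space of $\widehat\sigma$ at $v$. It contains $a^m\otimes T_{v'}\widehat{\sigma(Y)}$, which has dimension at least $2n-\delta(Y)$. It also contains $a^{m-1}b\otimes v'$, because this vector lies in $\g v$.

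Moreover, $W$ contains $\widehat T_y$ for every point $y$ of $Q_p$. Indeed, if the line through $p$ and $y$ is tangent to $X$, then $v\in\widehat T_y\subseteq\widehat\sigma$. Otherwise, $v=w+w'$ with $[w]=y$ and $w'\in\widehat X$, and we have $\widehat X+w'\subseteq\widehat\sigma$. It follows that $W$ contains $a^{m-1}b\otimes w$ for all $[w]\in Q_{p'}$. These vectors $w$, together with $v'$, span $\widehat\Pi_{p'}$. Therefore $W\supseteq a^{m-1}b\otimes\widehat\Pi_{p'}$. By Corollary~\ref{cor:defective} for $Y$,
\[
\dim W\geq2n-\delta(Y)+k(p')+1=2n+2+c(p')\,.
\]
As $\dim\widehat\sigma\leq2n+2$, the last assertion follows.
\end{proof}

\section{Main result on the singular locus}\label{sec:main}

It remains to put the results of the previous sections together.

\begin{thm}\label{thm:main}
Let $p\in\sigma\setminus X$. Then $\sigma$ is smooth at $p$ if and only if $c(p)\leq1$.
\end{thm}

\begin{proof}
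One implication is Theorem~\ref{thm:smooth}. For the other, let $\sigma$ be smooth at $p$. We may assume that $k(p)\geq2$.

Suppose first that $\delta>0$. By Corollary~\ref{cor:defective}, $X$ belongs to (I), (II) or (III). Propositions~\ref{prop:easy}(1) and~\ref{prop:adjoint} give $c(p)\leq1$.

Suppose next that $\delta=0$, and put $d=d(p)$. The locus $\{k\geq2\}$ is a proper subset of $H$, and is the disjoint union of the closed sets $J_{d'}$. By Lemma~\ref{lem:purity}, $J_d$ has codimension one. By Theorem~\ref{thm:components}, $d$ is a minimal degree with $\ell(d)=n-1$. We are thus in one of the three cases of Lemma~\ref{lem:codim1}. In the first case, $c(p)\leq1$ by Proposition~\ref{prop:product}. In the other two, $c(p)\leq1$ by Proposition~\ref{prop:easy}.
\end{proof}

\begin{cor}\label{cor:explicit}
A point $p\in\sigma\setminus X$ which lies in the plane of no conic of $X$ is a smooth point of $\sigma$. A point $p\in\sigma\setminus X$ which lies in the plane of a conic of $X$ is a smooth point of $\sigma$ if and only if one of the following holds.
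\begin{enumerate}
\item The variety $X$ belongs to \textup{(I)}, \textup{(II)} or \textup{(VI)}, or is one of $\nu_2(Q^b)$ with $b\geq3$, $\mathrm{Fl}(1,2;4)$ and $\mathrm{Sp}_4/B$.
\item The variety $X$ belongs to \textup{(III)}, and $p$ is not conjugate to $[e_\alpha+e_{\alpha'}]$ for orthogonal long roots $\alpha$ and $\alpha'$.
\item We can write $X=\nu_m(\PP^1)\times Y$ as in \textup{(IV)} and $p=x\otimes p'$, where $x\in\nu_m(\PP^1)$, $p'\in\sigma(Y)\setminus Y$ and $k(p')=\delta(Y)+1$.
\item We have $X=\PP^a\times Q^b$ with $b\geq3$, and the conic has bidegree $(1,1)$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:terracini}(1) and Theorem~\ref{thm:smooth}. The proof of Theorem~\ref{thm:main} shows that every smooth point with $k(p)\geq2$ occurs in the list.

Conversely, the listed points satisfy $c(p)\leq1$ by Section~\ref{sec:special}. For the three varieties from (V) in the first item, we have to check that all coefficients of $d(p)$ equal one. For $\nu_2(Q^b)$, there is no other class of conics. For the two flag varieties, a conic of any other class lies in a fiber of one of the two projections. These fibers are linear spaces, so the plane of such a conic is contained in $X$ and cannot contain $p$.
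\end{proof}

Corollary~\ref{cor:explicit} and Theorem~\ref{thm:components} together prove Theorem~\ref{thm:intro-general}.

\end{document}
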